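\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Ia}{I^{\mathfrak a}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\ord}{ord}

\title[Mixed Tate motives of level $9\cdot 2^a$]
{Mixed Tate motives and multiple zeta values of level $9\cdot 2^a$}
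\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By work of Deligne, Brown and Hirose, the motivic fundamental group of
$\mathbb G_m\setminus\mu_N$ generates the category of cyclotomic mixed Tate
motives of level $N$ when $N$ is a power of $2$ or a power of $3$.

We treat levels $N=2^a3^b$ divisible by both primes. For given $b$ and $d$, we
show that one rank condition over $\F_2$ implies generation in depth at most $d$,
in all weights and for all $a\geq1$.

We check this condition in every depth for $b\leq2$. Hence the multiple zeta
values of level $9\cdot2^a$ span the periods of the corresponding category, and
their depth filtration is the coradical filtration. Levels divisible by $54$ are
not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cyclotomic multiple zeta values and mixed Tate motives}
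The multiple zeta values of level $N$ are the numbers
\[
\sum_{0<n_1<\cdots<n_d}
\frac{\eta_1^{n_1}\cdots\eta_d^{n_d}}{n_1^{k_1}\cdots n_d^{k_d}}
\qquad(\eta_i\in\mu_N,\ k_i\geq1,\ (k_d,\eta_d)\neq(1,1)).
\]
The integer $d$ is the depth and $k_1+\cdots+k_d$ is the weight. These numbers
are iterated integrals on $\mathbb G_m\setminus\mu_N$.

Let $\Gamma_N\subset\Q(\mu_N)^\times\otimes\Q$ be spanned by the elements
$1-\eta$, $\eta\in\mu_N\setminus\{1\}$. Let $\MT_N$ be the category of mixed Tate
motives over $\Q(\mu_N)$ whose Kummer subquotients have their classes in
$\Gamma_N$. Deligne and Goncharov \cite{DG} constructed the fundamental groupoid
of $\mathbb G_m\setminus\mu_N$ as a pro-object of $\MT_N$. The above numbers thus
lift to the ring $\cH$ of effective motivic periods of $\MT_N$. Following
\cite{Hirose}, we write $P(N)$ for the converse statement:
\[
P(N):\quad\text{the motivic iterated integrals on $\mathbb G_m\setminus\mu_N$
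span $\cH$.}
\]
It says that the motivic Galois group of $\MT_N$ acts faithfully on the
fundamental group, and is a motivic analogue of Belyi's theorem. Finding the
levels for which it holds is an open problem.

\subsection{Earlier results}
Goncharov \cite{GonDih} showed that $P(N)$ fails for prime $N\geq5$. In the other
direction one has the following.

\begin{thm}[Deligne \cite{Deligne} for $N=2,3,4,8$; Brown \cite{Brown} for
$N=1$; Hirose \cite{Hirose}]\label{thm:known}
The statement $P(N)$ holds when $N$ is a power of $2$ or a power of $3$.
\end{thm}

For $N=6$, Deligne proved the analogous statement for the smaller category of
everywhere unramified motives; see also \cite{Glanois}. Hirose also studies
weight two at other levels. Recently Kupers, Rudenko and Sierra \cite{KRS} showed
that iterated integrals with arbitrary singularities in a number field give all
mixed Tate periods over that field. Their theorem does not bound the set of
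singularities, so it does not decide $P(N)$ for any $N$.

The proofs of Deligne and Hirose reduce the depth-graded Galois action modulo the
prime dividing $N$. We also use this idea, with the prime $2$. Two new
difficulties appear for $N=2^a3^b$. First, the generator dual to $\log3$ pairs
trivially with the letters used in the $2$-adic argument. Secondly, for $b\geq2$
the generators dual to the units of $\Q(\mu_{3^b})$ act through derivations that
are not negligible modulo $2$.

\subsection{Main results}
Let $\cA=\cH/(2\pi i)^{\mathfrak m}\cH$. This is a graded Hopf algebra, and we
write $C_\bullet\cA$ for its coradical filtration. The depth of a word $\mathbf w$
in the letters $\{0\}\cup\mu_N$ is its number of nonzero letters.

\begin{thma}[Theorem \ref{thm:main}]
Let $N=3\cdot2^a$ or $N=9\cdot2^a$ with $a\geq1$. For every $d$, the space
$C_d\cA$ is spanned by the products
\[
(\log^{\mathfrak a}3)^j\,\Ia(0;\mathbf w;1),\qquad
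j+\operatorname{depth}(\mathbf w)\leq d,
\]
where the nonzero letters of $\mathbf w$ are nonsquares of the group $\mu_N$. In
particular $P(N)$ holds, and the depth filtration of $\cA$ is its coradical
filtration.
\end{thma}

This gives the dimension of the space of motivic values in each weight and depth
(Corollary \ref{coro:dim}). It shows, for instance, that the values of level $18$
and $36$ give all periods of mixed Tate motives over $\Z[\mu_{18},1/6]$ and
$\Z[\mu_{36},1/6]$.

The theorem follows from a criterion valid for every power of $3$. In Definition
\ref{def:F} we attach to $M=3^b$ and $d\geq1$ a condition $F(M,d)$. It asks that
an explicit map of finite-dimensional $\F_2$-vector spaces be injective. This map
depends neither on $a$ nor on the weight.

\begin{thma}[Theorem \ref{thm:crit}]
If $F(M,d)$ holds, then the above description of $C_d\cA$ is valid at all levels
$2^aM$, $a\geq1$.
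\end{thma}

We prove $F(M,d)$ for all $d$ only when $M=3$ or $9$. With Theorem
\ref{thm:known}, this settles $P(N)$ for every $N=2^a3^b$ not divisible by $54$.
We do not know whether $F(27,d)$ holds for all $d$.

The main point of the proof is the following. Modulo $2$, and after passing to a
graded object, the generators of higher weight and those coming from the
$2$-power roots of unity act by multiplication. The module that each family of
them generates under the remaining generators embeds in a copy of the weight one
problem. Freeness in weight one then propagates to everything else.

The paper has four further sections.
\begin{itemize}
\item Section \ref{sec:alg} gives a freeness criterion for actions on tensor
algebras and recalls the special derivations.
\item Section \ref{sec:mot} expresses the depth-graded coproduct through these
derivations.
\item Section \ref{sec:two} carries out the reduction modulo $2$ and proves the
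criterion.
\item Section \ref{sec:nine} checks the criterion for $M=3$ and $M=9$.
\end{itemize}

\section{Tensor algebras and special derivations}\label{sec:alg}

This section is purely algebraic. The ground field $K$ will later be $\Q$ or
$\F_2$.

\subsection{Notation and conventions}
The tensor algebra $T(B)$ of a vector space $B$ is graded by \emph{length}, and
$T(B)_+$ is its part of positive length. Left and right multiplication by $m$ are
denoted by $L_m$ and $R_m$.

Let $W$ be a vector space graded by positive integers, again called lengths. A
linear map from $W$ to operators on $T(B)$, which raise the length accordingly,
makes $T(B)$ a graded $T(W)$-module. We say that $W$ \emph{acts freely up to length
$d$} if the map $q\mapsto q\cdot1$ from $T(W)$ to $T(B)$ is injective in lengths at
most $d$.

We use Lazard elimination \cite[Chap.~II, \S2.9]{Bourbaki} in its associative
form. If $V=V'\oplus K\theta$, each $\ad(\theta)^j$ is injective on $V'$, the
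subspace
\[
\widetilde V'=\bigoplus_{j\geq0}\ad(\theta)^jV'\subset T(V)
\]
generates a free subalgebra, and multiplication is an isomorphism
\begin{equation}\label{eq:lazard}
T(\widetilde V')\otimes K[\theta]\xrightarrow{\ \sim\ }T(V).
\end{equation}

\subsection{Marked letters}
Let $B=B_0\oplus B_1$ and $T=T(B)$. Let $I$ be the two-sided ideal generated by
$B_1$. Then
\[
T/I\simeq T(B_0),\qquad I/T_+I\simeq B_1\otimes T(B_0).
\]
Suppose that a graded space $W=W_0\oplus W_1$ acts on $T$ as follows:
\begin{itemize}
\item $v\in W_0$ acts by $D_v+R_{c(v)}$, where $c(v)\in T$ and $D_v$ is a
derivation preserving $I$;
\item $v\in W_1$ acts by $R_{c(v)}$, where $c(v)\in I$.
\end{itemize}
Both $T/I$ and $I/T_+I$ are then $T(W_0)$-modules.

\begin{lem}\label{lem:mark}
Assume that the maps
\[
T(W_0)\lra T/I,\quad q\mapsto q\cdot1,\qquad
T(W_0)\otimes W_1\lra I/T_+I,\quad q\otimes v\mapsto q\cdot c(v)
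\]
are injective in lengths at most $d$. Then $W$ acts freely up to length $d$.
\end{lem}

\begin{proof}
The algebra $T$ is a direct sum of tensor products of copies of $B_0$ and $B_1$.
Call the factors $B_1$ \emph{marks}. Then $I^r$ is the part with at least $r$
marks.

The algebra $T(W)$ is spanned by the products $q=q_rv_r\cdots q_1v_1q_0$ with
homogeneous $q_j\in T(W_0)$ and $v_j\in W_1$. Let $i_j-1$ be the length of
$q_{j-1}v_{j-1}\cdots q_0$, and call $(r;i_1,\dots,i_r)$ the type of $q$. The types
give a direct sum decomposition of $T(W)$.

An element of $W_0$ either appends factors on the right or replaces one factor by a
longer tensor. If that factor was a mark, the new tensor contains a mark. So a
mark is never destroyed and never moves to the left. Each $v_j$ creates a mark at
a position at least $i_j$. Hence $q\cdot1\in I^r$, and in each term with exactly
$r$ marks, the $j$-th mark is at a position at least $i_j$.

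Consider the terms with exactly $r$ marks, at positions $i_1,\dots,i_r$. In such a
term, $q_j$ has not acted on any of the first $i_j-1$ factors, and the block made
by $q_jv_j$ has its only mark in first position. These terms therefore add up to
\begin{equation}\label{eq:lead}
(q_0\cdot1)\otimes(q_1\cdot c(v_1))\otimes\cdots\otimes(q_r\cdot c(v_r))
\in T/I\otimes(I/T_+I)^{\otimes r}.
\end{equation}

Now take a nonzero homogeneous element of $T(W)$ of length at most $d$. Let
$(r;i_1,\dots,i_r)$ be the lexicographically smallest type occurring in it. No
other type occurring in it contributes terms whose marks are exactly at
$i_1,\dots,i_r$. The contribution of this type is nonzero, because
\eqref{eq:lead} is a tensor product of injective maps.
\end{proof}

\subsection{Special derivations}\label{sub:der}
Let $Z$ be a finite abelian group. Let $\Lambda$ be one of the rings $K$, $K[u]$ or
$\F_2[u,\xi]/(\xi^n)$ with $n$ a power of $2$. We write $w$ for the tuple of its
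variables. In each case the substitution $w\mapsto w+w'$ is well defined.

Put $B=\Fun(Z,\Lambda)$, and let $e_z\in B$ be the characteristic function of
$z$. An element of $B^{\otimes d}$ is a function of $(z_1,w_1;\dots;z_d,w_d)$.

\begin{defn}
For $\phi\in B$, let $D_\phi$ be the derivation of $T(B)$ given on $h\in B$ by
\begin{equation}\label{eq:D}
(D_\phi h)(z,w;z',w')=\phi(z-z',w)\,h(z',w+w')-\phi(z'-z,w')\,h(z,w+w').
\end{equation}
\end{defn}

These are the cyclotomic versions of Ihara's special derivations
\cite{Ihara,GonDih}. Writing $\phi_z$ for the translate $\phi(\cdot-z,w)$, one has
\[
D_\phi e_z=[\phi_z,e_z].
\]
The derivation $D_\phi$ commutes with multiplication by the coordinates of
$w_1+\cdots+w_d$. A derivation with this property is determined by its values on
the $e_z$. Note also that $D_{e_0}=0$.

\begin{lem}\label{lem:comm}
Let $Z_0$ be a subgroup of $Z$. Let $\theta\colon Z\to K$ be an even function
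supported on $Z_0$, and let $\phi\in B$ be invariant under translation by $Z_0$.
Then $D_\theta\phi=0$ and $[D_\theta,D_\phi]=0$.
\end{lem}

\begin{proof}
The first claim is clear from \eqref{eq:D}. It applies to each $\phi_z$ as well.
The element $\theta_z$ is a combination of the $e_{z'}$ with $z'\in z+Z_0$. For
these $\phi_{z'}=\phi_z$, so $D_\phi\theta_z=[\phi_z,\theta_z]$. Hence
\[
[D_\theta,D_\phi]e_z
=\bigl[D_\theta\phi_z-D_\phi\theta_z+[\phi_z,\theta_z],\,e_z\bigr]=0.\qedhere
\]
\end{proof}

\section{The depth-graded Galois action}\label{sec:mot}

From now on
\[
N=2^aM,\qquad M=3^b,\qquad n=2^{a-1}\qquad(a,b\geq1).
\]
We fix an isomorphism $z\mapsto\zeta^z$ from $G=\Z/2^a\times\Z/M$ to $\mu_N$, and
write $z=(x,y)$. This section recalls the motivic input and turns the problem
into a freeness statement.

\subsection{Depth one}
The Hopf algebra $\cA$ is the ring of functions on a free prounipotent group
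\cite{DG}. Let $V_k$ be the dual of the weight $k$ part of $\gr_1^C\cA$, and let
$V=\bigoplus_kV_k$. Pairing $f\in V$ with the left factor of the coproduct gives a
derivation
\[
\partial_f\colon\gr^C_d\cA\lra\gr^C_{d-1}\cA
\]
of the graded algebra $\gr^C\cA$. By freeness, the pairing
\[
V^{\otimes d}\times\gr_d^C\cA\lra\Q,\qquad
\langle f_1\cdots f_d,\alpha\rangle=\partial_{f_d}\cdots\partial_{f_1}\alpha
\]
is perfect in each weight. For $f\in V_k$ put
$f(z)=\langle f,\Ia(0;\zeta^z,0^{k-1};1)\rangle$.

\begin{thm}[{\cite[Th\'eor\`eme 6.8]{DG}, in the form given in
\cite[\S3.1]{Hirose}}]\label{thm:DG}
This identifies $V_k$ with the space of functions $f\colon G\to\Q$ such that
$f(-z)=(-1)^{k-1}f(z)$, such that $f(0)=0$ if $k=1$, and such that
\begin{equation}\label{eq:dist}
f(mz)=m^{k-1}\sum_{mt=0}f(z+t)\qquad\text{for $m\mid N$ and $(k,mz)\neq(1,0)$.}
\end{equation}
One has $\dim V_1=\varphi(N)/2+1$, and $\dim V_k=\varphi(N)/2$ for $k\geq2$.
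\end{thm}

\subsection{The coproduct}
An iterated integral of depth $d$ lies in $C_d\cA$. Write
$I(z_1,\dots,z_d;l_0,\dots,l_d)$ for the class of
\[
\Ia(0;0^{l_0},\zeta^{z_1},0^{l_1},\dots,\zeta^{z_d},0^{l_d};1)
\]
in $\gr^C_d\cA$. It is zero by convention if some $l_i$ is negative. For $d=0$ it
equals $1$ if $l_0=0$, and $0$ otherwise. Goncharov's coproduct formula
\cite{GonSym} gives the following; see \cite[\S2]{Hirose}. For $f\in V_{r+1}$, and
with $z_{d+1}=0$,
\begin{equation}\label{eq:cop}
\begin{aligned}
\partial_fI(\mathbf z;\mathbf l)
={}&\sum_{i=1}^{d}(-1)^{r-l_i}\binom r{l_i}f(z_i-z_{i+1})\,
I(\dots\widehat{z_i}\dots;\dots,l_{i-1}+l_i-r,\dots)\\
&-\sum_{i=1}^{d-1}(-1)^{l_i}\binom r{l_i}f(z_{i+1}-z_i)\,
I(\dots\widehat{z_{i+1}}\dots;\dots,l_i+l_{i+1}-r,\dots).
\end{aligned}
\end{equation}

We regard $f\in V_k$ as the element $f(z)u^{k-1}$ of $B_G=\Fun(G,\Q[u])$. Any
$\phi\in B_G$ acts on $T(B_G)$ by
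\[
\rho(\phi)=D_\phi+R_\phi.
\]

\begin{lem}\label{lem:series}
For $f_1,\dots,f_d\in V$ and $u_i=t_i-t_{i-1}$ one has
\[
\sum_{\mathbf l}\langle f_1\cdots f_d,I(\mathbf z;\mathbf l)\rangle\,
t_0^{l_0}\cdots t_d^{l_d}
=\bigl(\rho(f_1)\cdots\rho(f_d)1\bigr)(z_1,u_1;\dots;z_d,u_d).
\]
\end{lem}

\begin{proof}
We argue by induction on $d$ and apply \eqref{eq:cop} to $f=f_1$. By the binomial
formula, the $i$-th term of the first sum gives $f(z_i-z_{i+1})u_i^r$ times the
series of depth $d-1$ in which $z_i$ and $t_i$ are omitted. The $i$-th term of the
second sum gives $f(z_{i+1}-z_i)u_{i+1}^r$ times the series in which $z_{i+1}$ and
$t_i$ are omitted. For $i<d$, omitting $t_i$ replaces $u_i,u_{i+1}$ by their sum,
so these terms make up $D_f$. The term $i=d$ is $R_f$.
\end{proof}

\subsection{Eliminating the generator dual to $\log3$}
A multiple of the $3$-adic valuation of $1-\zeta^z$ is the element $\theta\in V_1$
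given by
\[
\theta(0,y)=M/\ord(y)\quad(y\neq0),\qquad\theta(z)=0\quad\text{otherwise.}
\]
Put $V'_1=\{f\in V_1: f(0,M/3)=0\}$ and $V'_k=V_k$ for $k\geq2$. Then
$V=V'\oplus\Q\theta$, and $V'$ is the annihilator of
\[
\ell=\log^{\mathfrak a}3=2\,\Ia(0;\zeta^{(0,M/3)};1).
\]

Let $X=\{(x,y)\in G: x\text{ odd}\}$. This set corresponds to the nonsquares of
$\mu_N$. Put $B_X=\Fun(X,\Q[u])$. By \eqref{eq:D}, the operators $\rho(\phi)$
descend along the restriction map $T(B_G)\to T(B_X)$. Since $\theta$ vanishes on
$X$, it acts on $T(B_X)$ by $D_\theta$ and kills $1$.

\begin{prop}\label{prop:red}
Suppose that $\widetilde V'=\bigoplus_j\ad(\theta)^jV'$ acts freely on $T(B_X)$ up
to length $d$. Then $C_d\cA$ is spanned by the products
$\ell^j\,\Ia(0;\mathbf w;1)$, where $j+\operatorname{depth}(\mathbf w)\leq d$ and
the nonzero letters of $\mathbf w$ lie in $\zeta^X$.
\end{prop}

\begin{proof}
It is enough to treat $\gr^C_{d'}\cA$ for each $d'\leq d$. By \eqref{eq:lazard}, an
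element of $V^{\otimes d'}$ has the form $\sum_iq_i\theta^i$ with
$q_i\in T(\widetilde V')$. The derivations of $\gr^C\cA$ attached to
$\widetilde V'$ kill $\ell$.

Let $I=I(\mathbf z;\mathbf l)$ with $\mathbf z\in X^{d'-j}$. By Lemma
\ref{lem:series}, $I$ pairs trivially with $T(V)\theta$. The Leibniz rule then
gives
\[
\Bigl\langle\sum_iq_i\theta^i,\ \ell^jI\Bigr\rangle
=j!\,\langle\theta,\ell\rangle^j\,\langle q_j,I\rangle.
\]
If all these numbers vanish, then $q_j\cdot1=0$ in $T(B_X)$ by Lemma
\ref{lem:series}. So $q_j=0$ for every $j$. As the pairing is perfect, the elements
$\ell^jI$ span $\gr^C_{d'}\cA$.
\end{proof}

\section{Reduction modulo $2$}\label{sec:two}

We first describe an action in characteristic $2$. We then show that it is the
leading part of the action of $\widetilde V'$.

\subsection{A model in weight one}
For a function $h$ on $\Z/M$ put $(\sigma h)(y)=h(2y)$. Since $2$ generates
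$(\Z/M)^\times$, the $\sigma$-invariant functions are those depending only on
$\ord(y)$. On even functions one has $\sigma^{M/3}=1$, and $M/3$ is odd. Hence
\[
\pi=\frac3M\sum_{j=0}^{M/3-1}\sigma^j
\]
is a projector on even functions with values in $\Q$, $\Z_{(2)}$ or $\F_2$. In
each case $\sigma-1$ is invertible on its kernel.

Let $A=\Fun(\Z/M,\F_2)$, and put $\delta=e_0$ and $J=\sum_ye_y$. Define
\[
E=\Bigl\{\ve\in A:\ \ve(-y)=\ve(y),\ \ \sum_{3t=0}\ve(y+t)=\ve(3y)
\ \text{ for all $y$}\Bigr\}.
\]
This space is stable under $\sigma$. An invariant element of $E$ takes the same
value on elements of orders $3^j$ and $3^{j-1}$ for $j\geq2$. Therefore
\[
E=E'\oplus\F_2\delta\oplus\F_2J,\qquad E'=E\cap\ker\pi.
\]
For $\ve\in E$, let $\gamma(\ve)$ be the element of $E'$ with
$(\sigma-1)\gamma(\ve)=(1-\pi)\ve$. We let $\ve$ act on $T(A)$ by
\begin{equation}\label{eq:model}
D_{\gamma(\ve)}+R_\ve.
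\end{equation}

\begin{defn}\label{def:F}
We write $F(M,d)$ for the statement that $E$ acts freely on $T(A)$ up to length
$d$.
\end{defn}

\subsection{Adding the polynomial variables}
Let $\Lambda=\F_2[u,\xi]/(\xi^n)$, and let $\Lambda_+$ be the span of its monomials
other than $1$. Put $\cT=T(A\otimes\Lambda)$. For $p\in\Lambda$ and
$m\in A^{\otimes i}$ with $i\geq1$, put
\[
p*m=p(w_1+\cdots+w_i)\,m\in\cT.
\]
Inside $T(E)\subset T(A)$ consider the graded spaces
\[
W_0=\bigoplus_{j\geq0}\ad(J)^j(E'\oplus\F_2\delta),\qquad Y=\F_2J\oplus W_0,
\]
and put $W_1=\Lambda_+\otimes Y$. We let $W=W_0\oplus W_1$ act on $\cT$ as follows:
\begin{itemize}
\item $\ve\in E'\oplus\F_2\delta$ acts by $D_{\gamma(\ve)}+R_\ve$;
\item $m\in W_0$ of length at least $2$ acts by $R_m$;
\item $p\otimes m\in W_1$ acts by $R_{p*m}$.
\end{itemize}

\begin{prop}\label{prop:var}
If $F(M,d)$ holds, then $W$ acts freely on $\cT$ up to length $d$.
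\end{prop}

\begin{proof}
Lemma \ref{lem:comm} gives $D_{\gamma(\ve)}J=0$. As we are in characteristic $2$,
\[
[R_J,D_{\gamma(\ve)}+R_\ve]=R_{[J,\ve]},\qquad[R_J,R_m]=R_{[J,m]}.
\]
So the action of $W_0$ on $T(A)\subset\cT$ is the restriction of the action
\eqref{eq:model} of $T(E)$. For that action, $m\cdot1=m$ for all $m\in Y$.

By \eqref{eq:lazard}, $T(E)=T(W_0)\otimes\F_2[J]$. Hence both $T(W_0)$ and, by
multiplication, $T(W_0)\otimes Y$ embed in $T(E)$. The hypothesis now shows that
the maps
\begin{equation}\label{eq:twomaps}
T(W_0)\to T(A),\ q\mapsto q\cdot1,\qquad
T(W_0)\otimes Y\to T(A)_+,\ q\otimes m\mapsto q\cdot m=qm\cdot1
\end{equation}
are injective in lengths at most $d$.

We apply Lemma \ref{lem:mark} with $B_0=A$ and $B_1=A\otimes\Lambda_+$. The
derivations preserve the polynomial degree, so they preserve $I$. One has
$\cT/I=T(A)$. Reducing modulo $\cT_+I$ amounts to setting $w_2=w_3=\cdots=0$. Thus
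\[
\Lambda_+\otimes T(A)_+\xrightarrow{\ \sim\ }I/\cT_+I,\qquad
p\otimes m\mapsto p(w_1)\,m.
\]
This is an isomorphism of $T(W_0)$-modules, with $T(W_0)$ acting on the second
factor only. Indeed, the factor $p(w_1+w_2)$ produced by \eqref{eq:D} reduces to
$p(w_1)$. The class of $p*m$ corresponds to $p\otimes m$. The hypotheses of Lemma
\ref{lem:mark} therefore follow from the injectivity of \eqref{eq:twomaps}.
\end{proof}

\subsection{Initial parts of the generators}
For a function $f$ on $G$ and $s\in\Z/n$, put
\[
c_f(s,y)=f(1+2s,y),\qquad g_f(s,y)=f(2s,y).
\]
On $T(B_X)$, the multiplication in $\rho(f)$ involves only $c_f$, and the
derivation involves only $g_f$.

To a function $h\colon\Z/n\times\Z/M\to\Z_{(2)}$ we attach
\[
\hat h(\xi)=\sum_{s}h(s,\cdot)\,(1+\xi)^s\ \in A[\xi]/(\xi^n).
\]
This identifies the reduction modulo $2$ of the $\Z_{(2)}$-valued part of $T(B_X)$
with $\cT$. The function $g(s-s')h(s')$ becomes
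$\hat g(\xi)\hat h(\xi+\xi'+\xi\xi')$.

We filter $\cT$ by the total order in the variables $\xi_i$. The associated graded
space is again $\cT$. If an operator raises this filtration by $m$, we call the
induced graded operator its \emph{initial part} in order $m$. By the last formula,
if $\hat g_f$ is divisible by $\xi^m$, then the reduction of $D_f$ raises the
filtration by $m$. For $f$ of weight one, its initial part in order $0$ is
$D_{\hat g_f(0)}$. In particular $\hat g_\theta=J+\delta$, so
\begin{equation}\label{eq:theta}
D_\theta\text{ has initial part $D_J$ in order $0$.}
\end{equation}

We need a class of functions slightly larger than $V'_k$.

\begin{defn}
A function $f\colon G\to\Q$ is \emph{admissible of weight $k$} if
$f(-z)=(-1)^{k-1}f(z)$, if
\begin{equation}\label{eq:two}
f(2x,2y)=2^{k-1}\bigl(f(x,y)+f(x+n,y)\bigr)
\qquad\text{whenever $k\geq2$ or $2x\neq0$,}
\end{equation}
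and if, in the case $k=1$,
\begin{equation}\label{eq:zero}
\pi f(0,\cdot)=0,\qquad(\sigma-1)f(0,\cdot)=(1-\pi)f(n,\cdot).
\end{equation}
We regard it as the element $f(z)u^{k-1}$ of $B_G$.
\end{defn}

\begin{lem}\label{lem:init}
Let $f$ be admissible of weight $k$, with $c_f$ taking values in $\Z_{(2)}$. Then
$f$ takes values in $\Z_{(2)}$. In particular, $c_f=0$ implies $f=0$.

Suppose that $\hat c_f\equiv\xi^m\ve\pmod{\xi^{m+1}}$ with $0\leq m<n$. Then the
reduction of $\rho(f)$ raises the filtration by $m$, and its initial part in order
$m$ is
\begin{itemize}
\item $R_{u^{k-1}\xi^m\ve}$, if $(k,m)\neq(1,0)$;
\item $D_\gamma+R_\ve$, if $(k,m)=(1,0)$, where $\gamma$ is the even function with
\[
(\sigma-1)\gamma=(1-\pi)\ve,\qquad\pi\gamma=(a-1)\pi\ve.
\]
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:two} and descending induction on the order of $x$, the value $f(x,y)$
lies in $2^{k-1}\Z_{(2)}$ for every even $x\neq0$.

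If $k\geq2$, then $(\sigma-2^{k-1})f(0,\cdot)=2^{k-1}f(n,\cdot)$, and
$\sigma-2^{k-1}$ is invertible over $\Z_{(2)}$. Thus $g_f\equiv0\pmod2$, which
proves all claims in this case.

Let $k=1$. The function $f(0,\cdot)$ is integral by \eqref{eq:zero}. Let $S_j$ be
the sum of the functions $f(x,\cdot)$ over all $x$ of order $2^j$. It is an even
function. Equation \eqref{eq:two} gives
\begin{equation}\label{eq:S}
\sigma S_j=S_{j+1}\qquad(1\leq j<a).
\end{equation}
Put $S=S_0+\cdots+S_{a-1}$. From \eqref{eq:zero} and \eqref{eq:S} we obtain
\[
(\sigma-1)S=(1-\pi)S_a,\qquad\pi S=(a-1)\pi S_a.
\]
Modulo $2$, one has $S=\hat g_f(0)$ and $S_a=\hat c_f(0)$. This settles the case
$m=0$. It also shows that $\hat g_f(0)=0$ if $m\geq1$.

Now multiply \eqref{eq:two} by $(1+\xi)^x$ and sum over the nonzero classes $x$
modulo $n$. The missing class contributes only a constant, so
\[
\sigma\hat g_f(\xi)=\hat g_f(\xi^2)+(1+\xi)\,\hat c_f(\xi^2)+\kappa,
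\qquad\kappa\in A.
\]
If $m\geq1$, the constant terms give $\kappa=0$. If $\hat g_f$ is nonzero, of order
$j\geq1$, then $j\geq\min(2j,2m)$. Hence $j\geq2m>m$, and $D_f$ does not contribute
in order $m$.
\end{proof}

The coefficient $\ve$ can be equal to $J$. Its bracket with \eqref{eq:theta} then
vanishes, so the brackets with $\theta$ need a different integral normalization.
For this purpose put
\[
f^\flat(x,y)=f(x,y)-\frac1M\sum_{y'}f(x,y').
\]
Lemma \ref{lem:comm}, with $Z_0=0\times\Z/M$, shows that $D_\theta$ commutes with
$\rho(f-f^\flat)$. Therefore
\begin{equation}\label{eq:flat}
\ad(D_\theta)^j\rho(f)=\ad(D_\theta)^j\rho(f^\flat)\qquad(j\geq1).
\end{equation}

\begin{lem}\label{lem:flat}
Let $f\in V'_k$, and let $h$ be $f$ or $f^\flat$.
\begin{enumerate}
\item The function $h$ is admissible, and $c_h=0$ implies $f=0$.
\item If $c_h$ is $2$-integral and $\hat c_h\equiv\xi^m\ve\pmod{\xi^{m+1}}$ with
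$0\leq m<n$, then $\ve\in E$.
\item In \textup{(2)}, if $h=f^\flat$ then $\sum_y\ve(y)=0$. If $h=f$ and
$(k,m)=(1,0)$, then $\ve\in E'\oplus\F_2\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Parity and \eqref{eq:two} hold for $f$ by Theorem \ref{thm:DG}. They are
preserved by averaging over $y$.

Let $k=1$. By \eqref{eq:dist} for the divisor $3$, the sum of $f(0,y)$ over the $y$
of order $3^j$ is independent of $j\geq1$. It vanishes for $j=1$, since
$f\in V'_1$. Also $f(0)=0$, so $\pi f(0,\cdot)=0$. By \eqref{eq:dist} for the
divisor $2$,
\begin{equation}\label{eq:fn}
f(n,\cdot)=(\sigma-1)f(0,\cdot)+f(n,0)\,e_0.
\end{equation}
This gives \eqref{eq:zero} for $f$. It holds for $f^\flat$ too, because
$f^\flat(0,\cdot)=f(0,\cdot)$ and $1-\pi$ kills the constants.

If $c_f=0$, then $f=0$ by Lemma \ref{lem:init}. If $c_{f^\flat}=0$, then $f$ is
independent of $y$ on $X$. In that case \eqref{eq:dist} gives $f(3x)=3^kf(x)$ for
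odd $x$. Since $3$ has finite order modulo $2^a$, this forces $c_f=0$.

(2) Negation and multiplication by $3$ act on $X$ through $s\mapsto-1-s$ and
$s\mapsto1+3s$ in the first coordinate. An affine bijection of $\Z/n$ preserves
the $\xi$-adic filtration and acts trivially on its graded pieces, because
$(1+\xi)^\beta\equiv1+\xi\pmod{\xi^2}$ for odd $\beta$. So $\ve$ is even.

The function $3^{k-1}\sum_{3t=0}h(z+t)-h(3z)$ on $X$ is independent of $y$. Indeed,
it vanishes for $f$, and $f-h$ is independent of $y$. Taking the coefficient of
$\xi^m$ in its transform shows that $\sum_{3t=0}\ve(y+t)-\ve(3y)$ is constant. Its
value at $y=0$ is $2\ve(M/3)=0$.

(3) The first claim follows from the definition of $f^\flat$. For the second,
\eqref{eq:S} and \eqref{eq:fn} give $\pi S_a=\pi S_1=f(n,0)\,e_0$. Hence
$\pi\ve\in\F_2\delta$.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:crit}
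Assume $F(M,d)$. Then, for every $a\geq1$, the conclusion of Proposition
\ref{prop:red} holds at level $N=2^aM$.
\end{thm}

\begin{proof}
We must show that $\widetilde V'$ acts freely on $T(B_X)$ up to length $d$.

Fix $k\geq1$ and $j\geq0$. For $f\in V'_k$, put $h=f$ if $j=0$ and $h=f^\flat$ if
$j\geq1$. By Lemma \ref{lem:flat}, the map $f\mapsto c_h$ is injective. The
$\Z_{(2)}$-valued functions in its image form a saturated lattice. Its reduction is
therefore a subspace of $A[\xi]/(\xi^n)$ of dimension $\dim V'_k$. Choose a basis of
this subspace adapted to the $\xi$-adic filtration, and lift it. We obtain a basis
$\mathcal B_{k,j}$ of $V'_k$ for which the $c_h$ are $2$-integral and the lowest
terms $\xi^m\ve$ of the $\hat c_h$ are linearly independent.

The elements $\ad(\theta)^jf$ with $f\in\mathcal B_{k,j}$ form a basis $\mathcal B$
of $\widetilde V'$. By \eqref{eq:flat}, such an element acts by
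$\ad(D_\theta)^j\rho(h)$. By Lemma \ref{lem:init}, this operator is $2$-integral
and its reduction raises the filtration by $m$. We compute its initial part, writing
$p=u^{k-1}\xi^m$.

\begin{itemize}
\item Let $p\neq1$. The derivation $D_J$ equals $\ad(J)$ on $T(A)$ and commutes with
the operation $p\,*$. By \eqref{eq:theta} and Lemma \ref{lem:init}, the initial
part is
\[
\ad(D_J)^jR_{p*\ve}=R_{p*\ad(J)^j\ve}.
\]
This is the action of $p\otimes\ad(J)^j\ve\in W_1$.

\item Let $p=1$ and $j=0$. Then $\ve\in E'\oplus\F_2\delta$, and the function
$\gamma$ of Lemma \ref{lem:init} differs from $\gamma(\ve)$ by a multiple of
$\delta$. Since $D_\delta=0$, the initial part is the action of $\ve\in W_0$.

\item Let $p=1$ and $j\geq1$. By Lemma \ref{lem:comm}, $D_J$ commutes with
$D_\gamma$. The initial part is $R_{\ad(J)^j\ve}$, which is the action of
$\ad(J)^j\ve\in W_0$.
\end{itemize}

For $j\geq1$ we have $\sum_y\ve(y)=0$. This hyperplane of $E$ does not contain $J$,
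so $\ad(J)^j$ is injective on it. The elements of $W$ attached to the members of
$\mathcal B$ are therefore linearly independent.

Now apply to $1$ all words in $\mathcal B$ of total length at most $d$. Each result
is $2$-integral. Its reduction has order at least the sum of the corresponding
integers $m$. Its component of exactly that order is the corresponding word in $W$
applied to $1$. These components are linearly independent by Proposition
\ref{prop:var}. So the reductions are linearly independent over $\F_2$, and the
results are linearly independent over $\Q$.
\end{proof}

\section{The levels $3\cdot2^a$ and $9\cdot2^a$}\label{sec:nine}

\subsection{Freeness in weight one}

\begin{prop}\label{prop:nine}
The statements $F(3,d)$ and $F(9,d)$ hold for all $d$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:mark} to $T=T(A)$. We take $E'$ as the space $W_0$ of that
lemma, and $\F_2\delta\oplus\F_2J$ as both $W_1$ and $B_1$. For $\gamma\in E'$ one
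has
\[
D_\gamma J=0,\qquad D_\gamma\delta=[\gamma,\delta],
\]
so the ideal $I$ is stable. Moreover $I/T_+I$ is the direct sum of the two
submodules $J\cdot T/I$ and $\delta\cdot T/I$. Let $\ve\in E'$ and
$\gamma=\gamma(\ve)$. After identifying these submodules with $T/I$, the element
$\ve$ acts on them by
\begin{equation}\label{eq:acts}
D_\gamma+R_\ve\qquad\text{and}\qquad L_\gamma+D_\gamma+R_\ve
\end{equation}
respectively. The first formula is also its action on $T/I$. It is thus enough to
show that $E'$ acts freely on $T/I$ for each action in \eqref{eq:acts}.

For $M=3$ we have $E'=0$ and there is nothing to prove. Let $M=9$. The elements of
$E'$ vanish at $0$, $3$ and $6$, and are given by
\[
\gamma(\pm1)=\alpha,\qquad\gamma(\pm2)=\beta,\qquad\gamma(\pm4)=\alpha+\beta
\qquad(\alpha,\beta\in\F_2).
\]
The function $\ve=\sigma\gamma+\gamma$ has $\ve(1)=\alpha+\beta$, $\ve(2)=\alpha$ and
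$\ve(3)=0$.

We pass to the quotient of $T/I$ in which $e_y=0$ for $y\notin\{1,2,3\}$. There
$e_1+e_2+e_3=0$, and the quotient is the free algebra on any two of these three
letters. In it we have
\begin{align*}
D_\gamma e_1&=[\alpha e_2+\beta e_3,e_1]=(\alpha+\beta)[e_2,e_1],\\
D_\gamma e_2&=[\alpha e_1+\alpha e_3,e_2]=0,\\
D_\gamma e_3&=[\beta e_1+\alpha e_2,e_3]=(\alpha+\beta)[e_2,e_3].
\end{align*}
Hence $D_\gamma=(\alpha+\beta)(L_{e_2}+R_{e_2})$. Also $\gamma=\alpha e_1+\beta e_2$
and $\ve=(\alpha+\beta)e_1+\alpha e_2$. The two actions \eqref{eq:acts} become
\[
(\alpha+\beta)L_{e_2}+R_{\alpha e_1+\beta e_3}
\qquad\text{and}\qquad
\alpha L_{e_3}+R_{\alpha e_1+\beta e_3}.
\]

For the first action take the basis $(\alpha,\beta)=(1,0),(1,1)$ and put $e=e_2$.
For the second take the basis $(1,0),(0,1)$ and put $e=e_3$. In both cases the two
basis elements act on $\F_2\langle e_1,e\rangle$ by
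\[
R_{e_1}+L_e\qquad\text{and}\qquad R_e.
\]
Apply a word in these operators to $1$. The term with the fewest letters $e$ is
obtained by discarding $L_e$ everywhere. It is a single monomial, and different
words give different monomials. Both actions are therefore free.
\end{proof}

\subsection{Consequences for periods}

\begin{thm}\label{thm:main}
Let $N=3\cdot2^a$ or $N=9\cdot2^a$ with $a\geq1$. For every $d$, the space
$C_d\cA$ is spanned by the products $(\log^{\mathfrak a}3)^j\,\Ia(0;\mathbf w;1)$,
where $j+\operatorname{depth}(\mathbf w)\leq d$ and the nonzero letters of
$\mathbf w$ are nonsquares of $\mu_N$. The depth filtration of $\cA$ is its coradical
filtration, and $P(N)$ holds.
\end{thm}

\begin{proof}
The first claim follows from Theorem \ref{thm:crit} and Proposition
\ref{prop:nine}. By the shuffle product, each of these products is a combination of
iterated integrals of depth at most $d$. Conversely, all such integrals lie in
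$C_d\cA$. So the two filtrations agree, and the iterated integrals span $\cA$.

The span of the motivic iterated integrals in $\cH$, taken along arbitrary paths, is
stable under multiplication by $(2\pi i)^{\mathfrak m}$. It is therefore all of
$\cH$, by induction on the weight; compare \cite[\S1.2]{Hirose}.
\end{proof}

\begin{coro}\label{coro:dim}
For these $N$, let $D(k,d)$ be the dimension of the space of motivic iterated
integrals of level $N$, weight $k$ and depth at most $d$, taken modulo
$(2\pi i)^{\mathfrak m}$ and modulo lower depth. Then
\[
\sum_{k,d\geq0}D(k,d)\,t^ks^d
=\Bigl(1-st-\frac N6\cdot\frac{st}{1-t}\Bigr)^{-1}.
\]
\end{coro}

\begin{proof}
By Theorem \ref{thm:main}, this space is dual to the weight $k$ part of
$V^{\otimes d}$. Now use Theorem \ref{thm:DG} and $\varphi(N)/2=N/6$.
\end{proof}

\begin{coro}
For $N=18$ and $N=36$, every period of a mixed Tate motive over $\Z[\mu_N,1/6]$ is a
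linear combination of multiple zeta values of level $N$ with coefficients in
$\Q(\mu_N)[(2\pi i)^{\pm1}]$.
\end{coro}

\begin{proof}
In these two fields there is one prime above $2$ and one above $3$. The group
$\Z[\mu_N,1/6]^\times$ thus has rank $\varphi(N)/2+1=\dim\Gamma_N$. So $\MT_N$ is the
category of mixed Tate motives over $\Z[\mu_N,1/6]$. It remains to apply the period
map to $P(N)$.
\end{proof}

\begin{rem}
The assumption $b\leq2$ enters only in Proposition \ref{prop:nine}, where $E'$ has
dimension at most $2$ and three letters suffice. For $M=27$ the space $E'$ has
dimension $8$, and we have not found a quotient on which the two actions
\eqref{eq:acts} are triangular. The condition $F(M,d)$ is sufficient for the
conclusion of Theorem \ref{thm:crit}; we do not claim that it is necessary.
\end{rem}

\begin{thebibliography}{KRS26}

\bibitem[Bou72]{Bourbaki}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 2 et 3}, Hermann, Paris,
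1972.

\bibitem[Bro12]{Brown}
F.~Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. (2) \textbf{175}
(2012), 949--976.

\bibitem[Del10]{Deligne}
P.~Deligne, \emph{Le groupe fondamental unipotent motivique de
$\mathbf G_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. IH\'ES \textbf{112}
(2010), 101--141.

\bibitem[DG05]{DG}
P.~Deligne and A.~B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate
mixte}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 1--56.

\bibitem[Gla16]{Glanois}
C.~Glanois, \emph{Motivic unipotent fundamental groupoid of
$\mathbb G_m\setminus\mu_N$ and Galois descents}, J. Number Theory \textbf{160}
(2016), 334--384.

\bibitem[Gon01]{GonDih}
A.~B. Goncharov, \emph{The dihedral Lie algebras and Galois symmetries of
$\pi_1^{(l)}(\mathbb P^1-(\{0,\infty\}\cup\mu_N))$}, Duke Math. J. \textbf{110}
(2001), 397--487.

\bibitem[Gon05]{GonSym}
A.~B. Goncharov, \emph{Galois symmetries of fundamental groupoids and
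noncommutative geometry}, Duke Math. J. \textbf{128} (2005), 209--284.

\bibitem[Hir24]{Hirose}
M.~Hirose, \emph{Mixed Tate motives and cyclotomic multiple zeta values of level
$2^n$ or $3^n$}, arXiv:2408.15975.

\bibitem[Iha92]{Ihara}
Y.~Ihara, \emph{On the stable derivation algebra associated with some braid
groups}, Israel J. Math. \textbf{80} (1992), 135--153.

\bibitem[KRS26]{KRS}
A.~Kupers, D.~Rudenko and I.~Sierra, \emph{Mixed Tate motives over number fields},
arXiv:2608.26392.

\end{thebibliography}
\end{document}
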